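\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathfrak G}
\newcommand{\Fr}{\mathfrak{Fr}}
\newcommand{\fin}{[\omega]^{<\omega}}
\newcommand{\infs}{[\omega]^{\omega}}
\newcommand{\I}{\textbf{I}}
\newcommand{\II}{\textbf{II}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Filter Games and Generic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Laflamme's classification of winning
strategies in games on filters. The substantial cases for the first player all
come from one observation: inside a pseudo-intersection of the moves of a
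strategy, a generic set can be cut into a play against that strategy.
\end{abstract}

\maketitle

\section{Introduction}

Laflamme \cite{L} considered games in which player \I{} offers subsets of
$\omega$, player \II{} picks a point or a finite set from each, and a filter
$\F$ decides who has won. His main result, spread over Theorems 2.1--2.22 of
\cite{L}, says for each game exactly when each player has a winning strategy.
It extends unpublished work of Galvin on ultrafilters (see also
\cite[Chapter VI]{S}) and includes two games treated by Bartoszy\'nski and
Scheepers \cite{BS}. We prove the whole classification, assuming only the Baire
category theorem.

The difficult direction is to defeat a strategy of \I{} when $\F$ is, for
instance, a non-meager P-filter or a Ramsey filter. The proofs in \cite{L} and
\cite{BS} go game by game. They iterate bounds on the strategy to build a
rapidly increasing sequence of integers, and then use the hypothesis on $\F$,
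often through Talagrand's theorem, to skip some of the resulting intervals. The
same method appears in \cite[Section 2]{KMZ}. Here that construction is
dropped. We apply category directly to the finite sets that the strategy
forbids, which may overlap arbitrarily. The result is Lemma~\ref{cut}, which
has a proof of a few lines, mentions no filter, and serves for all of these
games at once.

Several ingredients are old. The density argument in Lemma~\ref{cut} is the
one behind the easy half of Talagrand's theorem. The closest statement we know
to Corollary~\ref{main} is that non-meager P-ideals are exactly the ideals in
which every convergent sequence has a bounded subsequence
\cite[Theorem 14]{DT}. Taking a selector after making gaps, and splitting a
positive set in two, are both steps in \cite{L}. Lemma~\ref{tree} and the
duality it gives are due to Aczel and Blass (see \cite[Theorem 3.2]{L}, and
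\cite{C} for a general form). Lemma~\ref{count} states once an argument that
recurs in \cite{L} and is familiar from work of Galvin and Telg\'arsky on
topological games. The good positions in the last proof come from \cite{BS}.

\medskip

We identify $n$ with $\{0,\dots,n-1\}$ and give $\mathcal P(\omega)$ the Cantor
topology. The finite sets are dense, and complementation is a homeomorphism. We
write $Y\subseteq^*X$ when $Y\setminus X$ is finite. Throughout, $\F$ is a
proper filter containing the filter $\Fr$ of cofinite sets.

For a family $\X$ closed under supersets put
\[
\X^+=\{Y: Y\text{ meets every member of }\X\}=\{Y:\omega\setminus Y\notin\X\}.
\]
Thus $\X^{++}=\X$ and $\Fr^+=\infs$. If a union of two sets is in $\F^+$, then
so is one of them. We write $\Z^c=\mathcal P(\omega)\setminus\Z$ and
$\F^*=(\F^+)^c$. An ultrafilter is non-meager, because it and its image under
complementation cover $\mathcal P(\omega)$.

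We need the following half of Talagrand's theorem, and include the usual proof.

\begin{prop}[\cite{T}]\label{tal}
If $\F$ is meager, then $\omega$ splits into finite intervals $J_0<J_1<\cdots$
such that each member of $\F$ meets all but finitely many of them.
\end{prop}

\begin{proof}
Cover $\F$ by nowhere dense sets $N_0\subseteq N_1\subseteq\cdots$, and let
$m_0=0$. Given $m_k$, the sets that agree from $m_k$ on with a member of $N_k$
form a nowhere dense set, being a finite union of copies of $N_k$. So there are
$J_k=[m_k,m_{k+1})\ne\emptyset$ and $t_k\subseteq J_k$ such that no member of
$N_k$ has trace $t_k$ on $J_k$. If a member of $\F$ missed infinitely many
$J_k$, adding the corresponding $t_k$ would give a member of $\F$ outside every
$N_k$.
\end{proof}

An \emph{$\X$-tree} assigns a set $X_p\in\X$ to each finite sequence $p$ of
nonempty finite subsets of $\omega$. There are countably many such $p$. A
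\emph{branch} is an infinite sequence $\langle s_k\rangle$ of nonempty finite
sets with $s_k\subseteq X_{\langle s_0,\dots,s_{k-1}\rangle}$ for all $k$. It
is \emph{thin} if every $s_k$ is a singleton. These are the trees of \cite{L},
described by their successor sets, with $X_p=\omega$ off the tree. Trees of
integers correspond to thin branches. Empty terms, which \cite{L} allows, can
be skipped and do not affect the definitions below.

\begin{defn}
A \emph{selector} for a partition is a set meeting each piece at most once.
\begin{enumerate}
\item $\F$ is a \emph{Q-filter} (\emph{weak Q-filter}) if every partition of
$\omega$ into finite sets has a selector in $\F$ (in $\F^+$).
\item $\F$ is a \emph{P-filter} (\emph{weak P-filter}) if for all
$A_0,A_1,\ldots\in\F$ there is $Y\in\F$ ($Y\in\F^+$) with $Y\subseteq^*A_n$ for
every $n$.
\item $\F$ is \emph{Ramsey} if it is a P-filter and a Q-filter. A
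\emph{P-point} is an ultrafilter that is a P-filter.
\item $\F$ is \emph{weakly Ramsey} (\emph{$+$-Ramsey}) if every $\F$-tree
($\F^+$-tree) has a thin branch with union in $\F^+$. It is a
\emph{P$^+$-filter} if every $\F^+$-tree has a branch with union in $\F^+$.
\item $\F$ is \emph{$\omega$-diagonalizable}
(\emph{$\omega$-$+$-diagonalizable}) if there are $U_n\in\infs$ ($U_n\in\F^+$),
$n\in\omega$, such that each $Y\in\F$ satisfies $U_n\subseteq^*Y$ for some $n$.
\item A family of nonempty finite sets is \emph{$\X$-universal} if each
$X\in\X$ contains one of its members. $\F$ is \emph{$\omega$-diagonalizable by
$\X$-universal sets} if there are $\X$-universal $U_n$, $n\in\omega$, such that
each $Y\in\F$ meets all but finitely many members of some $U_n$.
\end{enumerate}
\end{defn}

We now come to the main lemma. A sequence of finite sets is \emph{increasing}
if each term lies entirely below the next. Given a tree, call $n$ a \emph{cut}
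of a set $Z$ if
\[
Z\setminus n\subseteq X_p\quad\text{for every increasing sequence $p$ of
nonempty subsets of }n.
\]
Only finitely many $p$ occur here, the empty sequence among them. A cut of $Z$
is also a cut of each subset of $Z$.

\begin{lem}\label{cut}
Fix a tree $\langle X_p\rangle$.
\begin{enumerate}
\item If $Z$ is infinite and has cuts $n_0<n_1<\cdots$, then the nonempty sets
among the $Z\cap[n_k,n_{k+1})$ form an increasing branch with union
$Z\setminus n_0$.
\item If $Y\subseteq^*X_p$ for all $p$, then $X\cap Y$ has infinitely many cuts
for comeager many $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The terms before $Z\cap[n_k,n_{k+1})$ form an increasing sequence $p$ of
subsets of $n_k$, so $Z\setminus n_k\subseteq X_p$.

(2) Let $e_n$ be the union of the sets $(Y\setminus X_p)\setminus n$ over all
increasing sequences $p$ of nonempty subsets of $n$. Then $n$ is a cut of
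$X\cap Y$ exactly when $X\cap e_n=\emptyset$. For each $m$, the set of $X$ that
miss some $e_n$ with $n\ge m$ is open, since each $e_n$ is finite. It is dense,
since it contains every finite set. Intersect over $m$.
\end{proof}

This already gives the hard direction of \cite[Lemma 1.3 and Theorem 2.15]{L}.

\begin{cor}\label{main}
Let $\F$ be non-meager. Fix an $\Fr$-tree or, if $\F$ is a P-filter, any
$\F$-tree. Then some $Z\in\F$ has infinitely many cuts. Hence the tree has an
increasing branch with union in $\F$.
\end{cor}

\begin{proof}
Take $Y\in\F$ with $Y\subseteq^*X_p$ for all $p$; for an $\Fr$-tree take
$Y=\omega$. The comeager set of Lemma~\ref{cut}(2) contains some $X\in\F$. Put
$Z=X\cap Y$.
\end{proof}

\section{Filter Games}

Let $\X$ be one of $\Fr,\infs,\F,\F^+$, and let $\Y$ be $\omega$ or $\fin$. In
round $k$ of $\G(\X,\Y,\Z)$, player \I{} plays $X_k\in\X$ and \II{} replies
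with a nonempty finite $s_k\subseteq X_k$. When $\Y=\omega$ the reply must be a
singleton. The \emph{outcome} is $\bigcup_k s_k$, and \II{} wins if it belongs
to $\Z$. Two games are \emph{equivalent} if each player has a winning strategy
in one exactly when the same player has one in the other. They are \emph{dual}
if this holds with the players exchanged.

We begin with the payoffs $\F$ and $\F^+$.

\begin{theorem}\label{table}
For every filter $\F$, the table gives the necessary and sufficient condition
on $\F$ for each player to have a winning strategy in $\G(\X,\Y,\Z)$. The last
column locates the result in \cite{L}.
\begin{center}\footnotesize\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|l|l|p{3.1cm}|l}
 & $\X,\Y,\Z$ & Player \I & Player \II & \\ \hline
1 & $\Fr,\omega,\F$ & not a Q-filter & never & 2.1\\
2 & $\Fr,\omega,\F^+$ & not a weak Q-filter & $\omega$-diagonalizable & 2.2\\
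3 & $\infs,\omega,\F$ & always & never & 2.3, 2.5\\
4 & $\infs,\omega,\F^+$ & $\F\neq\Fr$ & $\F=\Fr$ & 2.4, 2.5\\
5 & $\F,\omega,\F$ & not Ramsey & never & 2.6\\
6 & $\F,\omega,\F^+$ & not weakly Ramsey & $\omega$-$+$-diagonalizable & 2.7\\
7 & $\F^+,\omega,\F$ & not a Ramsey ultrafilter & never & 2.8, 2.10\\
8 & $\F^+,\omega,\F^+$ & not $+$-Ramsey & countably generated & 2.9, 2.10\\
\hline
9 & $\Fr,\fin,\F$ & meager & never & 2.11\\
10 & $\Fr,\fin,\F^+$ & never & meager & 2.12\\
11 & $\F,\fin,\F$ & meager or not a P-filter & never & 2.15\\
12 & $\F,\fin,\F^+$ & not a weak P-filter &
 $\omega$-diagonalizable by $\F$-universal sets & 2.16\\
13 & $\F^+,\fin,\F$ & not a P-point & never & 2.19\\
14 & $\F^+,\fin,\F^+$ & not a P$^+$-filter &
 $\omega$-diagonalizable by $\F^+$-universal sets & 2.20
\end{tabular}
\end{center}
\end{theorem}

In particular rows 9 and 10 are dual. Rows 5 and 12 show that the tree forms of
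``Ramsey'' and ``weak P-filter'' in \cite{L} agree with our definitions. The
payoffs $\F^c$ and $\F^*$ reduce to rows 1--8.

\begin{theorem}\label{dual}
Let $\Z$ be $\F$ or $\F^+$. Then
\begin{enumerate}
\item $\G(\X,\omega,\Z)$ and $\G(\X^+,\omega,\Z^c)$ are dual;
\item $\G(\X,\omega,\Z^c)$ and $\G(\X,\fin,\Z^c)$ are equivalent.
\end{enumerate}
\end{theorem}

Part (1) gives Theorems 2.5 and 2.10 of \cite{L}, and turns rows 3, 4, 7, 8
into Theorems 2.3, 2.4, 2.8, 2.9. The two parts together turn rows 3, 4, 7, 8,
5, 6 into Theorems 2.13, 2.14, 2.17, 2.18, 2.21, 2.22, respectively.

One misprint must be corrected. In \cite[Theorem 2.18(2)]{L}, on
$\G(\F,\fin,\F^*)$, ``not a Ramsey ultrafilter'' should read ``not
$+$-Ramsey'', as the equivalence asserted in that same theorem requires. The
printed version fails for $\F=\Fr$, where \I{} wins by forcing an infinite
outcome.

One game remains. In $\G_1(\F)$, from \cite{BS}, the players alternately name
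integers $m_k$ and $n_k$. Player \II{} wins if the $n_k$ increase strictly,
$n_k>m_k$ infinitely often, and $\{n_k:k\in\omega\}\in\F$.

\begin{theorem}\label{G1}
The game $\G_1(\F)$ is equivalent to $\G(\Fr,\fin,\F)$. That is,
\begin{enumerate}
\item \I{} has a winning strategy if and only if $\F$ is meager;
\item \II{} has no winning strategy.
\end{enumerate}
\end{theorem}

\section{Proofs}

A strategy for \I{} is an $\X$-tree, where $X_p$ is the move made after the
replies $p$. The plays against it are the branches, or the thin branches when
$\Y=\omega$. Two general lemmas deal with \II. In them, universal sets consist
of the replies that $\Y$ allows. So for $\Y=\omega$, identifying $n$ with
$\{n\}$, the $\X$-universal sets are just the members of $\X^+$.

\begin{lem}\label{tree}
Suppose \II{} has a winning strategy in $\G(\X,\Y,\Z)$. Then there are
$\X$-universal sets $U_p$, indexed by the finite sequences of replies, such that
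$\bigcup_k s_k\in\Z$ whenever $s_k\in U_{\langle s_0,\dots,s_{k-1}\rangle}$ for
all $k$.
\end{lem}

\begin{proof}
View the strategy $\tau$ as a function of the moves of \I. We attach to each
$p$ a sequence $h_p$ of such moves, starting with $h_\emptyset=\emptyset$. Put
$U_p=\{\tau(h_p\cat X):X\in\X\}$, which is universal. For $s\in U_p$ let
$h_{p\cat s}=h_p\cat X$ for some $X$ with $\tau(h_p\cat X)=s$. For other $s$
let $h_{p\cat s}=h_p$. A sequence $\langle s_k\rangle$ as in the statement then
lists the replies of $\tau$ in a single play.
\end{proof}

\begin{lem}\label{count}
Let $\Z$ be closed under supersets. Then \II{} has a winning strategy in
$\G(\X,\Y,\Z)$ if and only if there are $\X$-universal sets $U_n$,
$n\in\omega$, such that every set containing a member of each $U_n$ belongs to
$\Z$.
\end{lem}

\begin{proof}
Given the $U_n$, player \II{} wins by replying with a member of $U_n$ in round
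$n$. Conversely, take the countably many $U_p$ of Lemma~\ref{tree}. If $Z$
contains a member of each, choose successively
$s_k\in U_{\langle s_0,\dots,s_{k-1}\rangle}$ inside $Z$. Their union is in
$\Z$, hence so is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{table}]
We treat \II{} first.

\smallskip\noindent\emph{Player \II, payoff $\F$.}
Suppose there are $U_n$ as in Lemma~\ref{count}. Since $\Fr\subseteq\X$, each
$U_n$ has members above any given bound. So we can choose $a_n,b_n\in U_n$, all
pairwise disjoint. Then $\bigcup a_n$ and $\bigcup b_n$ are disjoint members of
$\F$, which is impossible.

\smallskip\noindent\emph{Player \II, payoff $\F^+$.}
The sets outside $\F^+$ are the complements of the members of $\F$. So the
condition of Lemma~\ref{count} says:
\begin{equation}\tag{$*$}
\text{each $Y\in\F$ meets every member of some $U_n$.}
\end{equation}
We may read ``every'' as ``all but finitely many''. Indeed, $\X$ is closed
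under finite changes, so cofinite subfamilies of the $U_n$ are universal, and
there are only countably many of them. This gives rows 12 and 14.

For $\Y=\omega$, condition $(*)$ says that each $Y\in\F$ contains one of
countably many sets $U_n\in\X^+$. For $\X=\Fr,\infs,\F,\F^+$ we have
$\X^+=\infs,\Fr,\F^+,\F$, which gives rows 2, 4, 6, 8.

In row 10, the sets that meet every member of $U_n$ form a closed family
containing no finite set. This family is nowhere dense, so $(*)$ makes $\F$
meager. Conversely, if $\F$ is meager, then $U_n=\{J_k:k\ge n\}$ satisfies
$(*)$, with $J_k$ from Proposition~\ref{tal}.

\smallskip\noindent\emph{Player \I, rows 1, 2, 5, 9--12: winning strategies.}
Three strategies cover all the cases where the table says that \I{} wins.
\begin{itemize}
\item Given a partition into finite sets, \I{} plays the complement of the
pieces already met. When $\Y=\omega$ the outcome is a selector. For a suitable
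partition this wins rows 1 and 5 if $\F$ is not a Q-filter, and row 2 if $\F$
is not a weak Q-filter.
\item Given $A_n\in\F$, player \I{} plays $A_0\cap\dots\cap A_k$ in round $k$.
The outcome is almost contained in every $A_n$. For suitable $A_n$ this wins
rows 5 and 11 if $\F$ is not a P-filter, and row 12 if $\F$ is not a weak
P-filter.
\item If $\F$ is meager, \I{} takes the first $J_i$ above all earlier replies
and plays $\{n:n>\max J_i\}$. The outcome misses infinitely many $J_i$, so this
wins rows 9 and 11.
\end{itemize}

\smallskip\noindent\emph{Player \I, the same rows: defeating a strategy.}
Suppose that the table's condition for \I{} fails, and fix a strategy, that is,
a tree $\langle X_p\rangle$.

Rows 9 and 11 are Corollary~\ref{main}.

In rows 1 and 5, $\F$ is a Q-filter. It is therefore non-meager, since a
selector for the sets $J_{2k}\cup J_{2k+1}$ misses infinitely many $J_k$.
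Corollary~\ref{main} gives $Z\in\F$ with cuts $n_0<n_1<\cdots$. Take a selector
$S\in\F$ for the intervals they determine. Lemma~\ref{cut}(1), applied to
$S\cap Z$, gives a thin branch with union in $\F$.

In rows 2, 10 and 12, take $Y\in\F^+$ with $Y\subseteq^*X_p$ for all $p$, using
$Y=\omega$ in rows 2 and 10. By the Baire category theorem, some $X$ lies in
the comeager set of Lemma~\ref{cut}(2) together with its complement. So
$Z_0=Y\cap X$ and $Z_1=Y\setminus X$ both have infinitely many cuts. One of
them is in $\F^+$, and Lemma~\ref{cut}(1) settles rows 10 and 12. In row 2,
divide each $Z_i$ at its own cuts. The pieces partition $\omega$ into finite
sets, so they have a selector $S\in\F^+$. Some $S\cap Z_i$ is in $\F^+$, and
Lemma~\ref{cut}(1) gives a thin branch with union in $\F^+$.

\smallskip\noindent\emph{Player \I, the remaining rows.}
Rows 6, 8 and 14 are the definitions. In rows 3, 4, 7 and 13, if some $X\in\X$
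is not in $\Z$, then \I{} wins by playing $X$ forever. Such an $X$ always
exists in row 3. In row 4 it exists unless $\F=\Fr$, and then \II{} has a
winning strategy. In rows 7 and 13 it exists unless $\F$ is an ultrafilter. In
that case $\F^+=\F$ is non-meager, and the games are those of rows 5 and 11.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
(1) Let $\Z$ be arbitrary. If \II{} has a winning strategy in
$\G(\X,\omega,\Z)$, then the sets $U_p\in\X^+$ of Lemma~\ref{tree} are a
winning strategy for \I{} in $\G(\X^+,\omega,\Z^c)$. Conversely, given such a
strategy $\langle U_p\rangle$, player \II{} wins the first game by answering
$X$ with a point of $X\cap U_p$, where $p$ lists the earlier replies. Replacing
$(\X,\Z)$ by $(\X^+,\Z^c)$ gives the other half of the duality.

(2) Allowing finite replies can only help \II. Conversely, $\Z^c$ is closed
under subsets. So a winning strategy for \II{} still wins when each reply is
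shrunk to its minimum. Likewise, a winning strategy for \I{} against singletons
wins against finite sets when \I{} looks only at their minima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{G1}]
(1) If $\F$ is meager, \I{} plays $\max J_i$ for the first $J_i$ above all
earlier replies. An increasing sequence of replies that exceeds these moves
infinitely often misses infinitely many $J_i$, so \I{} wins.

If $\F$ is non-meager and $\sigma$ is a strategy for \I, let $X_p$ be the set
of integers greater than the answer of $\sigma$ to the increasing enumeration
of $\bigcup p$. By Corollary~\ref{main}, this $\Fr$-tree has an increasing
branch with union in $\F$. Player \II{} enumerates that union in order, and
exceeds the move of $\sigma$ at the first point of each term.

(2) Suppose $\tau$ is winning for \II. Call a finite sequence $h$ of moves of
\I{} \emph{good} if $\tau(h\cat m)>m$ for all $m$. Every $h$ has a good
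extension, since otherwise \I{} could prevent $n_k>m_k$ in all rounds after
$h$. Fix a good $h_0$, and let \II{} play $\G(\Fr,\fin,\F)$ as follows. Facing
$X_k$, choose $m$ with $[m,\infty)\subseteq X_k$ and a good $h_{k+1}$ extending
$h_k\cat m$. Reply with the set of answers of $\tau$ to the moves of $h_{k+1}$
beyond $h_k$. These answers increase and the first exceeds $m$, so the reply is
legal. The outcome differs finitely from that of $\tau$ against
$\bigcup_k h_k$, so it is in $\F$. This contradicts row 9.
\end{proof}

\section{Conclusion}

The seven substantial entries for \I{} (rows 1, 2, 5 and 9--12) differ only in
how the generic set of Lemma~\ref{cut} is chosen. For the payoff $\F$ it is
taken from $\F$. For the payoff $\F^+$ it is taken together with its
complement. When replies must be singletons, one selector finishes the
argument. All fourteen entries for \II{} are instances of Lemma~\ref{count}.

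Both lemmas depend on the replies being finite: Lemma~\ref{cut} needs finitely
many increasing positions below each integer, and Lemma~\ref{count} needs
countably many positions in all. They therefore do not address the problem
posed at the end of \cite{L}, in which \II{} replies with members of $\F^*$.
For those games see \cite{LL}.

\end{document}
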